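\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\point}{\smallskip\noindent$\bullet\quad$}
\newcommand{\pt}[1]{\smallskip\noindent{\rm #1)}\ }
\title{Sharp conditions on the derivatives of the magnetic field for discreteness of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a magnetic Schr\"odinger operator on $\R^n$ has compact resolvent. Let $M_r$ be the size of the field and of its derivatives of order less than $r$, and assume that $M_r$ diverges at infinity. Helffer and Mohamed proved compactness when the derivatives of order $r$ are $O(M_r)$. Meftah allowed $O(M_r^{1+\delta})$ with $\delta<1/(2^{r+1}-3)$, a range known to be optimal for $r=1$. We determine the optimal range for every $n$ and $r$. It is $\delta<1/r$, except for two cases in the plane. The first is $r=1$, where it is classical that no condition is needed. The second is $r=2$, where we prove that the optimal range is $\delta\leq(3+\sqrt{105})/24$. The lower bounds come from the fluxes of the field through small squares; the planar exponent also depends on the topology of the gradient flow of the field.
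\end{abstract}

{\it Classification AMS}: 35P15, 35J10, 81Q10\newline
{\it Keywords}: Magnetic Laplacian, compact resolvent, magnetic bottles, flux

\section{Introduction}

\subsection{Definitions and state of the art}

Let $A=\sum A_jdx_j$ be a smooth real one-form on $\R^n$, $n\geq2$, and let $U_1,\dots,U_L$ be smooth real functions. We consider the operator
$$
H=\sum_{j=1}^n(-i\bd_j-A_j)^2+\sum_{l=1}^LU_l^2,
$$
which is essentially self-adjoint on $C_c^\infty(\R^n)$. The case $L=0$ is the {\it magnetic Laplacian}. With $\nabla^Au=\nabla u-iAu$, the quadratic form of $H$ is
$$
Q(u)=\int_{\R^n}e(u),\qquad e(u)=\abs{\nabla^Au}^2+\sum_lU_l^2\abs u^2 .
$$
The {\it magnetic field} is $B=dA$, with components $B_{jk}=\bd_jA_k-\bd_kA_j$, $j<k$. In the plane we identify it with the function $B_{12}$.

The question of this paper is whether the growth of the field forces $H$ to have compact resolvent, that is, discrete spectrum. In the plane $\abs B\to\infty$ is enough, as shown by Avron, Herbst and Simon \cite{AHS}. For $n\geq3$ it is not, and one must also limit the oscillation of $B$. Dufresnoy \cite{Du} gave the first counterexample, and proved that it suffices to add the condition $\abs{\nabla B}=o(\abs B^{3/2})$. Iwatsuka \cite{Iw} weakened this to $\abs{\nabla B}=o(\abs B^2)$ and showed that $O(\abs B^2)$ is not sufficient.

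The field may also confine a particle through its derivatives. Let us call {\it coefficient of order $q$} any of the functions $\bd^\alpha B_{jk}$ with $\abs\alpha=q-1$, or $\bd^\alpha U_l$ with $\abs\alpha=q$. Let $m_q$ be the sum of the absolute values of the coefficients of order $q$. For an integer $r\geq1$ set
$$
M_r=1+m_0+\dots+m_r .
$$
The two hypotheses we are concerned with are
\begin{equation}\label{growth}
M_r(x)\to\infty\quad\text{as }\abs x\to\infty,
\end{equation}
\begin{equation}\label{reg}
m_{r+1}\leq C\,M_r^{1+\delta}\quad\text{on }\R^n .
\end{equation}
Helffer and Mohamed \cite{HM} proved in 1988 that \eqref{growth} and \eqref{reg} with $\delta=0$ imply that $H$ has compact resolvent. Meftah \cite{Me} extended this to exponents below $1/(2^{r+1}-3)$; we quote his result from the survey \cite[Remark 2.2]{HN}. As noted there, Iwatsuka's example shows that this threshold is optimal when $r=1$. As far as we know, the optimal threshold has not been found for any $r\geq2$.

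Two other lines of work should be mentioned. Shen \cite{Sh1,Sh2} proved lower bounds and discreteness criteria under hypotheses of reverse H\"older type. They ask that $B$ be regular on the scale at which its flux is of order one, and in \eqref{reg} this scale corresponds to $\delta=1/(r+1)$. Kondratiev and Shubin \cite{KS}, and Kondratiev, Maz'ya and Shubin \cite{KMS}, gave criteria in terms of capacities and of local ground state energies.

\point In this paper we find all $\delta$ for which \eqref{growth} and \eqref{reg} imply that the magnetic Laplacian has compact resolvent. The answer is the following.
$$
\begin{array}{l|l}
n\geq3,\ r\geq1,\quad\text{or}\quad n=2,\ r\geq3&\delta<1/r\\[2pt]
n=2,\ r=2&\delta\leq(3+\sqrt{105})/24\\[2pt]
n=2,\ r=1&\text{all }\delta
\end{array}
$$
The cases with $r=1$ are the results of \cite{AHS} and \cite{Iw} recalled above. We now state the theorems which give the others.

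\subsection{A criterion valid in every dimension}

\begin{theorem}\label{general}
Let $r\geq1$.

\pt a If \eqref{growth} holds and $m_{r+1}=o(M_r^{1+1/r})$ at infinity, then $H$ has compact resolvent.

\pt b If \eqref{reg} holds with $\frac1{r+1}\leq\delta\leq\frac1r$, there is $c>0$ such that, for all $u\in C_c^\infty(\R^n)$,
$$
Q(u)+\norm u^2\geq c\int_{\R^n}M_r^{2(1-r\delta)}\abs u^2 .
$$
\end{theorem}

For $r=2$ and $r=3$ the thresholds $1/5$ and $1/13$ of \cite{Me} become $1/2$ and $1/3$. At $\delta=1/(r+1)$ the weight in b) is $M_r^{2/(r+1)}$, which is familiar from the work of Shen. For larger $\delta$ the field can be controlled only on balls through which its top-order part has a small flux, and the estimate has to be sharp in that flux.

The proof bounds the energy from below by the distance of a flux to $2\pi{\bf Z}$, and adds these bounds over overlapping sets. Both steps are known techniques: see Laptev and Weidl \cite{LW}, Colbois and Savo \cite{CS}, and, for fluxes through small squares, \cite[Section 3]{Sh2}. We apply them to finite differences of fluxes, in the spirit of H\"ormander's use of iterated commutators of flows \cite{Ho}.

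\subsection{Sharpness of the exponent $1/r$}

\begin{theorem}\label{sharp}
Assume that $n\geq3$ and $r\geq1$, or that $n=2$ and $r\geq3$. Let $L=0$.

\pt a There is a smooth bounded potential $A$ which satisfies \eqref{growth}, and \eqref{reg} with $\delta=1/r$. Its magnetic Laplacian does not have compact resolvent.

\pt b For each $\delta\in[\frac1{r+1},\frac1r]$, the exponent $2(1-r\delta)$ in Theorem \ref{general}b cannot be increased.
\end{theorem}

If electric terms are allowed, Theorem \ref{general}a is sharp for all $n$ and $r$, for a simple reason. Take $A=0$, $U_1=\cos\abs x^2$ and $U_2=\sin\abs x^2$. Then $M_r\asymp\abs x^r$ and $m_{r+1}=O(\abs x^{r+1})$, while $H=-\Delta+1$.

\subsection{The exceptional case in the plane}

There remains the magnetic Laplacian with $n=r=2$. Here
$$
M_2=1+\abs B+\abs{\bd_1B}+\abs{\bd_2B},
$$
and \eqref{reg} is a bound on the Hessian of $B$. The examples of Theorem \ref{sharp} would require a periodic function without critical points, so they do not exist. In fact the threshold is larger than $1/2$. Let
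$$
\delta_*=\frac{3+\sqrt{105}}{24}=0.5519\dots
$$
be the positive root of $12\delta^2-3\delta-2=0$. The next statement is the most delicate result of the paper.

\begin{theorem}\label{plane}
Let $n=2$ and $L=0$.

\pt a If $M_2\to\infty$ at infinity and $\abs{\nabla^2B}\leq CM_2^{1+\delta_*}$, then $H$ has compact resolvent.

\pt b For every $\delta>\delta_*$ there is a smooth potential such that $M_2\to\infty$ at infinity, $\abs{\nabla^2B}\leq CM_2^{1+\delta}$, and $H$ does not have compact resolvent.
\end{theorem}

Note that, in contrast with the general case, the endpoint is admissible.

The value of $\delta_*$ can be explained as follows. View the graph of $B$ as a landscape. For topological reasons each small square is crossed by a chain of ridges or by a chain of valleys. Consider a ridge of height about $b$ and slope $b^{1+\nu}$, so that it meets a critical point after a length $b^{-\nu}$. Condition \eqref{reg} forces the ridge to have width $b^{-\delta(1+\nu)}$, and forces a plateau of radius $b^{-\delta}$ around each critical point. The resulting energy per unit length is
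$$
b^{2-3\delta(1+\nu)}+b^{2+\nu-4\delta}.
$$
Both exponents can be made negative precisely when $\delta>\delta_*$.

Sections \ref{secgeneral}, \ref{secsharp} and \ref{secplane} contain the proofs of the three theorems, in this order.

\section{Proof of Theorem \ref{general}}\label{secgeneral}

We write $M=M_r$, and $D(x,\rho)$ for the open ball of center $x$ and radius $\rho$. All test functions $u$ are in $C_c^\infty(\R^n)$. Throughout the paper we use the following standard criterion (see \cite{Iw} and \cite[Theorem 1.1]{KS}).

\point {\it $H$ has compact resolvent if and only if for every $\Lambda>0$ there is $R$ such that $Q(u)\geq\Lambda\norm u^2$ for all $u$ supported in $\{\abs x>R\}$.}

\subsection{Preparatory results}

The first lemma needs information on a single coefficient. It makes no assumption on the others.

\begin{lemma}\label{flux}
Let $f$ be a coefficient of order $q$, and assume that $0<a\leq\abs f\leq3a$ on $D(x_0,2\rho)$. Then
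$$
\int_{D(x_0,2\rho)}e(u)\geq c\,\min\big\{a\rho^q,\,a^{1/(q+1)}\big\}^2\int_{D(x_0,\rho)}\abs u^2,
$$
where $c>0$ depends only on $q$.
\end{lemma}

Let $N$ be the number of coefficients of order at most $r$. Given $K>0$ and $0<\delta\leq1$, set
\begin{equation}\label{radius}
\rho(x)=\frac1{32NK\,M(x)^\delta}.
\end{equation}

\begin{lemma}\label{slow}
Assume that $M+m_{r+1}\leq KM^{1+\delta}$ on $D(x,1)$. Then $\rho(x)\leq1/32$. On $D(x,2\rho(x))$, each coefficient of order at most $r$ differs from its value at $x$ by at most $M(x)/4N$. In particular $\abs{M-M(x)}\leq M(x)/4$ on this ball.
\end{lemma}

\begin{proof}
The hypothesis at $x$ gives $KM(x)^\delta\geq1$, hence the bound on $\rho(x)$. The gradient of a coefficient of order at most $r$ is bounded by $M+m_{r+1}$. Move from $x$ along a segment of length at most $2\rho(x)$. As long as $M\leq2M(x)$, the coefficient changes by at most $2\rho(x)\cdot4KM(x)^{1+\delta}=M(x)/4N$. Then $M$ changes by at most $M(x)/4$, so the value $2M(x)$ is never reached.
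\end{proof}

\subsection{Proof of Theorem \ref{general}}

Both parts follow from one estimate.

\begin{prop}\label{global}
Let $K>0$, $0<\delta\leq1$, and let $E\subset\R^n$ be measurable. Assume that for each $x\in E$ we have $M(x)\geq2$, and $M+m_{r+1}\leq KM^{1+\delta}$ on $D(x,1)$. Then
$$
Q(u)\geq c\int_E\min\big\{K^{-r}M^{1-r\delta},\,M^{1/(r+1)}\big\}^2\abs u^2,
$$
where $c>0$ depends only on $n$, $L$ and $r$.
\end{prop}

\begin{proof}
Let $x\in E$ and $\rho=\rho(x)$. As $M(x)\geq2$, some coefficient $f$ of order $q\leq r$ satisfies $\abs{f(x)}\geq M(x)/2N$. By Lemma \ref{slow} we can apply Lemma \ref{flux} with $a=\abs{f(x)}/2$. Since $\rho\leq1$, we obtain
\begin{equation}\label{local}
\int_{D(x,2\rho)}e(u)\geq c\,\min\big\{M(x)\rho^r,\,M(x)^{1/(r+1)}\big\}^2\int_{D(x,\rho)}\abs u^2 .
\end{equation}
By Vitali's covering lemma there are points $x_i\in E$ such that the balls $D(x_i,\rho(x_i))$ cover $E$ and the balls $D(x_i,\rho(x_i)/5)$ are disjoint. By Lemma \ref{slow}, the balls $D(x_i,2\rho(x_i))$ which contain a given point have comparable radii, so their number is bounded in terms of $n$. Moreover $M$ is comparable to $M(x_i)$ on the $i$-th ball. It remains to insert \eqref{radius} in \eqref{local} and sum over $i$.
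\end{proof}

To prove a), fix $\eps>0$. If $R$ is large, then on $\{\abs x>R-1\}$ we have
$$
M+m_{r+1}\leq\eps M^{1+1/r},\qquad M\geq\max\{2,\eps^{-r(r+1)}\}.
$$
Apply Proposition \ref{global} with $K=\eps$, $\delta=1/r$ and $E=\{\abs x>R\}$. It gives $Q(u)\geq c\,\eps^{-2r}\norm u^2$ for $u$ supported in $E$, with $c$ independent of $\eps$. Hence the resolvent is compact.

To prove b), take $K=C+1$ and $E=\{M\geq2\}$, and observe that $1-r\delta\leq1/(r+1)$. Outside $E$ the weight is bounded, and is controlled by $\norm u^2$.

\subsection{Proof of Lemma \ref{flux}}

Let $\sigma$ be a polygonal path from $x$ to $y$. Differentiating $u\exp(-i\int A)$ along $\sigma$ we get
\begin{equation}\label{transport}
\Big\lvert u(y)\exp\Big(-i\int_\sigma A\Big)-u(x)\Big\rvert\leq\int_\sigma\abs{\nabla^Au}\,ds .
\end{equation}
Set
$$
h=\min\Big\{\frac\rho{q+1},\,(3a)^{-1/(q+1)}\Big\}.
$$
We define two functions $\Phi$ and $g$ according to the type of $f$.

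\point If $f=\bd^\alpha B_{jk}$, let $S_x=x+[0,h]e_j+[0,h]e_k$, and put
$$
\Phi(x)=\int_{S_x}B_{jk}=\oint_{\bd S_x}A,\qquad g(x)=\int_{\bd S_x}\abs{\nabla^Au}\,ds .
$$

\point If $f=\bd^\alpha U_l$, put $\Phi=hU_l$ and $g=h\abs{U_lu}$.

\smallskip

In both cases $\abs{1-e^{i\Phi}}\abs u\leq g$; in the first case this is \eqref{transport} for the loop $\bd S_x$.

For each multi-index $\beta\leq\alpha$, fix a path $\sigma_\beta$ from $0$ to $h\beta$ made of $\abs\beta$ steps of length $h$ in the positive coordinate directions. By \eqref{transport}, the moduli of $u(x)$ and $u(x+h\beta)$ differ by at most the integral of $\abs{\nabla^Au}$ over $x+\sigma_\beta$. Therefore
$$
\abs{1-e^{i\Phi(x+h\beta)}}\,\abs{u(x)}\leq g(x+h\beta)+2\int_{x+\sigma_\beta}\abs{\nabla^Au}\,ds .
$$
The right-hand side only involves points at distance at most $(q+1)h\leq\rho$ from $x$. By Minkowski's inequality,
\begin{equation}\label{onesquare}
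\big\lVert(1-e^{i\Phi(\cdot+h\beta)})u\big\rVert_{L^2(D(x_0,\rho))}\leq(2q+4)\,h\,\Big(\int_{D(x_0,2\rho)}e(u)\Big)^{1/2}.
\end{equation}

Now consider the finite difference
$$
\Psi(x)=\sum_{\beta\leq\alpha}(-1)^{\abs{\alpha-\beta}}\binom\alpha\beta\Phi(x+h\beta).
$$
It equals $h^{q+1}$ times an average of $f$ over points at distance at most $\rho$ from $x$. As $f$ has constant sign on $D(x_0,2\rho)$, on $D(x_0,\rho)$ we have
$$
ah^{q+1}\leq\abs\Psi\leq3ah^{q+1}\leq1 .
$$
The function $t\mapsto\abs{1-e^{it}}$ is even and subadditive, and the coefficients in $\Psi$ are integers. Hence, on $D(x_0,\rho)$,
$$
\frac12ah^{q+1}\leq\abs{1-e^{i\Psi(x)}}\leq\sum_{\beta\leq\alpha}\binom\alpha\beta\abs{1-e^{i\Phi(x+h\beta)}} .
$$
We multiply by $\abs{u(x)}$ and use \eqref{onesquare}. This bounds $ah^q\norm u_{L^2(D(x_0,\rho))}$ by a constant times the square root of the energy in $D(x_0,2\rho)$. By the choice of $h$, this is the assertion. \qed

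\section{Proof of Theorem \ref{sharp}}\label{secsharp}

We build a periodic model, and then compress it more and more as we go to infinity.

\begin{lemma}\label{periodic}
Under the assumptions of Theorem \ref{sharp} there is a real one-form $\omega$ on $\R^n$, whose components are trigonometric polynomials, such that $\abs{\nabla^{r-1}d\omega}\geq c>0$ everywhere.
\end{lemma}

\begin{proof}
For $n\geq3$ take $\omega=\cos x_3\,dx_1+\sin x_3\,dx_2$. Then $\bd_3^{r-1}d\omega$ has constant non-zero norm. (A rapidly turning field is also the mechanism behind the examples in \cite{Du,Iw}.)

For $n=2$ put $k=r-1\geq2$ and
$$
B_0=\sin\Big(x_1-\frac{k\pi}2\Big)+\sin\Big(x_2-\frac{k\pi}2\Big)+\cos\Big(x_1+x_2-\frac{k\pi}2\Big).
$$
As $B_0$ has mean zero, $B_0\,dx_1\wedge dx_2=d\omega$ for a trigonometric one-form $\omega$. We have
$$
\bd_1^{k-1}\bd_2B_0=\cos(x_1+x_2),\qquad\bd_j^kB_0=\sin x_j+\cos(x_1+x_2),\quad j=1,2 .
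$$
These three functions have no common zero, because $\sin x_1=\sin x_2=0$ implies $\abs{\cos(x_1+x_2)}=1$. The uniform bound follows from periodicity.
\end{proof}

Fix $s\in[0,1]$ and let $X(x)=\abs x\,x$. Let $A$ be a smooth one-form such that
$$
A=\abs x^{s-1}X^*\omega\quad\text{for }\abs x\geq1 .
$$
The differential $DX(x)$ is symmetric, with eigenvalues $\abs x$ and $2\abs x$. So $\abs A\leq C\abs x^s$ for $\abs x\geq1$. Next,
$$
dA=\abs x^{s-1}X^*d\omega+d(\abs x^{s-1})\wedge X^*\omega .
$$
Each component is a sum of products $P\cdot(g\circ X)$, where $g$ is a trigonometric polynomial and $P$ is homogeneous and smooth away from $0$. The degree of $P$ is $s+1$ in the first term and $s-1$ in the second. A derivative raises the degree by one if it falls on $g\circ X$, and lowers it by one if it falls on $P$. Hence, for $q\geq1$,
$$
\nabla^{q-1}dA=\abs x^{s-1}X^*(\nabla^{q-1}d\omega)+O(\abs x^{s+q-2}),
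$$
where the tensor which is pulled back has $q+1$ indices. It follows that $m_q=O(\abs x^{s+q})$ for all $q$ and, by Lemma \ref{periodic}, that $M_r\asymp\abs x^{s+r}$ at infinity. Thus \eqref{growth} holds, and \eqref{reg} holds with $\delta=1/(s+r)$.

Let $u$ be the translate by $x_0$ of a fixed bump function. For large $\abs{x_0}$ we have
$$
Q(u)\leq C\abs{x_0}^{2s}\norm u^2\leq C'M_r(x_0)^{2(1-r\delta)}\norm u^2 .
$$
As $s$ runs over $[0,1]$ this proves b). For $s=0$ it proves a). \qed

\section{Proof of Theorem \ref{plane}}\label{secplane}

For part a) we single out a set $G$ where the field is large in comparison with its gradient, and attach a disc to each point of $G$. Lemma \ref{energy} says that each disc costs an energy proportional to its radius. Lemma \ref{shadow} says that the discs cast a large shadow on one of the two axes. We deduce part a) in Section \ref{planea} and then prove the two lemmas. Part b) is proved in Sections \ref{construction} to \ref{lowenergy}.

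\subsection{Preparatory results}

Until the end of Section \ref{proofshadow} we take $\delta=\delta_*$ and $M=M_2$. The equation for $\delta_*$ says that the two expressions
\begin{equation}\label{kappa}
\kappa=4\delta-2=\frac2{3\delta}-1
\end{equation}
agree; their value is $\kappa=0.2078\dots$. Fix $K\geq1$ such that $M+m_3\leq KM^{1+\delta}$ on $\R^2$, and let $\rho(z)$ be as in \eqref{radius}. The constants $c,C$ depend only on $K$. Define
$$
G=\{z\in\R^2:\ B(z)^2\geq M(z)^{3\delta}\},\qquad w(z)=B(z)^2M(z)^{-4\delta}.
$$
For $z\in G$ we have
\begin{equation}\label{wbounds}
2\rho(z)\leq M(z)^{-\delta}\leq w(z)\leq M(z)^{-\kappa}.
\end{equation}

Let $0<d\leq1$ and let $S$ be a closed square of side $d$, with sides parallel to the axes. We say that a statement holds for {\it remote} $S$ if it holds whenever $\mu=\min_SM$ is large enough in terms of $d$ and $K$. Since $M\to\infty$, for fixed $d$ all squares outside some compact set are remote.

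\begin{lemma}\label{energy}
Let $S$ be remote and assume that $\int_S\abs u^2=d^2$. Then for each $z\in G\cap S$ there is a radius $t\in[w(z),2d]$ such that
$$
\int_{D(z,t)}\abs{\nabla^Au}^2\geq c\,t .
$$
\end{lemma}

\begin{lemma}\label{shadow}
Let $S$ be remote, let $\Lambda=40/\kappa$, and put
$$
Z=\bigcup_{z\in G\cap S}D(z,\Lambda w(z)).
$$
The projections $P_1,P_2$ of $Z$ on the two axes satisfy $\abs{P_1}+\abs{P_2}\geq d/40$.
\end{lemma}

\subsection{Proof of Theorem \ref{plane}a}\label{planea}

Let $S$ be remote, and let $S^*$ be the concentric disc of radius $3d$. Assume first that $\int_S\abs u^2=d^2$, and let $t(z)$ be the radii given by Lemma \ref{energy}. By Vitali's lemma there are points $z_i\in G\cap S$ such that the discs $D(z_i,\Lambda t(z_i))$ are disjoint and the discs $D(z_i,5\Lambda t(z_i))$ cover $Z$. The discs $D(z_i,t(z_i))$ are then disjoint and contained in $S^*$. By the two lemmas,
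$$
\frac d{40}\leq20\Lambda\sum_it(z_i)\leq C\int_{S^*}\abs{\nabla^Au}^2 .
$$
By homogeneity, for every $u$ we get
$$
\int_{S^*}\abs{\nabla^Au}^2\geq\frac cd\int_S\abs u^2 .
$$
Tile the plane by squares of side $d$. The discs $S^*$ have bounded overlap. Hence $Q(u)\geq(c/d)\norm u^2$ for all $u$ supported outside a compact set which depends on $d$. As $d$ is arbitrary and $c$ does not depend on it, the resolvent is compact. \qed

\subsection{Proof of Lemma \ref{energy}}

We write $M,w,\rho$ for the values of these functions at $z$, and put
$$
E(t)=\int_{D(z,t)}\abs{\nabla^Au}^2,\qquad f=\abs u .
$$
Let $f_t$ be the mean value of $f$ on $D(z,t)$. By \eqref{wbounds}, $w\leq2d$ for remote $S$.

By Lemma \ref{slow}, on $D(z,2\rho)$ the field differs from $B(z)$ by at most $5\rho M\leq CM^{1-\delta}$. On the other hand $\abs{B(z)}\geq M^{3\delta/2}$, and $3\delta/2>1-\delta$. So for remote $S$ we can apply Lemma \ref{flux} to the coefficient $B$, with $q=1$ and $a=\abs{B(z)}/2$. Since $a\rho^2\leq M^{1-2\delta}\leq1$, the minimum in that lemma is $a\rho$. Using the Cauchy--Schwarz inequality, we obtain
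\begin{equation}\label{cost}
E(w)\geq E(2\rho)\geq c\,B(z)^2\rho^4f_\rho^2\geq c'\,w\,f_\rho^2 .
\end{equation}

Suppose that $E(t)\leq\eps t$ for all $t\in[w,2d]$. We have $\abs{\nabla f}\leq\abs{\nabla^Au}$ almost everywhere. So the Poincar\'e inequality in the plane bounds the mean of $\abs{f-f_t}^2$ on $D(z,t)$ by $CE(t)$, and
$$
\abs{f_t-f_{t'}}\leq CE(t)^{1/2}\quad\text{for }t/2\leq t'\leq t .
$$
We go down from the radius $2d$ to the radius $\rho$ in three steps.

\point Since $S\subset D(z,2d)$ and $f^2$ has mean $1$ on $S$, we have $f_{2d}\geq1-C\eps^{1/2}$.

\point Summing over dyadic radii, $\abs{f_{2d}-f_w}\leq C\sum_{i\geq0}(\eps2^{-i}d)^{1/2}\leq C\eps^{1/2}$.

\point For $t\leq w$ we use $E(t)\leq E(w)\leq\eps w$. By \eqref{wbounds},
$$
\abs{f_w-f_\rho}\leq C\Big(1+\log\frac w\rho\Big)(\eps w)^{1/2}\leq C(1+\log M)M^{-\kappa/2}\eps^{1/2}\leq C\eps^{1/2}.
$$

If $\eps$ is a small enough constant, it follows that $f_\rho\geq1/2$. Then \eqref{cost} gives $E(w)\geq c'w/4$, which is a contradiction if also $\eps<c'/4$. \qed

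\subsection{Proof of Lemma \ref{shadow}}\label{proofshadow}

We use coordinates $(x,y)$ in which $S=[0,d]^2$, and assume by contradiction that $\abs{P_1}+\abs{P_2}<d/40$. A {\it gradient arc} is an arc, contained in $S$, of an integral curve of $\nabla B$.

\smallskip

{\bf Gradient arcs are short outside $G$.} Define
$$
\Gamma(b)=\int_0^b\frac{ds}{\max\{\mu,\abs s^{1+\kappa}\}},\qquad\psi=\Gamma\circ B .
$$
The function $\Gamma$ is odd and increasing, and
\begin{equation}\label{gamma}
\Gamma(\infty)=(1+\kappa^{-1})\,\mu^{-\kappa/(1+\kappa)},\qquad\Gamma(\infty)-\Gamma(b)\leq\kappa^{-1}b^{-\kappa}\quad(b>0).
\end{equation}
For remote $S$ we thus have $8\Gamma(\infty)<d/9$.

On $S\setminus G$, the second expression in \eqref{kappa} gives $\abs B^{1+\kappa}<M$. For remote $S$ this implies $\abs{\nabla B}\geq M/2$, and therefore $\abs{\nabla\psi}\geq1/2$. Since $\psi$ is monotone along a gradient arc, the part of the arc which lies outside $G$ has length at most twice the oscillation of $\psi$ on the arc.

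\smallskip

{\bf Free lines.} Call the vertical line $\{x=\xi\}$ {\it free} if $\abs{P_1\cap I}\leq\abs I/2$ for every closed interval $I$ containing $\xi$. Since $P_1$ is open, a free line does not meet $Z$. By the Hardy--Littlewood maximal inequality, the abscissae of the lines which are not free form a set of measure at most $4\abs{P_1}<d/10$.

Suppose that a gradient arc meets a free line $\{x=\xi\}$ and a line $\{x=\xi'\}$. Let $I$ be the interval between $\xi$ and $\xi'$. As $G\cap S\subset Z$, the projection of the part of the arc outside $G$ contains $I\setminus P_1$. So this part has length at least $\abs I/2$, and
\begin{equation}\label{cross}
\abs{\xi-\xi'}\leq4\,\mathop{\rm osc}_{\rm arc}\psi\leq8\Gamma(\infty)<\frac d9 .
\end{equation}
We define free horizontal lines in the same way, using $P_2$; they have the same properties. Choose free lines $\{x=x_i\}$ and $\{y=y_i\}$ with
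$$
x_1,y_1\in\Big[\frac d9,\frac{2d}9\Big],\qquad x_2,y_2\in\Big[\frac{4d}9,\frac{5d}9\Big],\qquad x_3,y_3\in\Big[\frac{7d}9,\frac{8d}9\Big],
$$
and let $\mathcal R=[x_1,x_3]\times[y_1,y_3]$. By \eqref{cross}, an integral curve of $\nabla B$ through a point of $\mathcal R$ never reaches $\bd S$, in either time direction. If it passes through the left or the right side of $\mathcal R$, it never meets the line $\mathcal L=\{x=x_2\}$.

\smallskip

{\bf Critical points are traps.} Let $z\in S$ be a critical point of $B$ with $B(z)\geq0$. Then $B(z)=M(z)-1$ is large. Since $3\delta<2$ we have $z\in G$, and the first expression in \eqref{kappa} gives
$$
w(z)\geq2^{-4\delta}B(z)^{-\kappa}\geq\tfrac18B(z)^{-\kappa}.
$$
As $\mathcal L$ does not meet $Z$, the distance from $z$ to $\mathcal L$ is at least $\Lambda w(z)\geq5\kappa^{-1}B(z)^{-\kappa}$. By continuity there is an open disc $V$ around $z$ such that
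$$
B(z')>0,\qquad{\rm dist}(z',\mathcal L)>4\kappa^{-1}B(z')^{-\kappa}\qquad\text{for all }z'\in V .
$$
By \eqref{gamma} and the first inequality in \eqref{cross}, no ascending gradient arc which starts in $V$ can meet $\mathcal L$.

\smallskip

{\bf Conclusion.} Let $\mathcal R_\pm=\mathcal R\cap\{\pm B\geq0\}$. The ascending integral curve from a point $\zeta\in\mathcal R_+$ stays in the compact set $S$. So it accumulates at a critical point $z$ with $B(z)\geq0$, and enters the corresponding disc $V$. From then on it remains on one side of $\mathcal L$. Put $\sigma_1(\zeta)=-1$ if this is the left side, and $\sigma_1(\zeta)=1$ otherwise.

The curves which start near $\zeta$ also enter $V$. Hence $\sigma_1$ is continuous on the closed set $\mathcal R_+$. It equals $-1$ at the points of $\mathcal R_+$ on the left side of $\mathcal R$, and $1$ at those on the right side. By Tietze's theorem it extends to a continuous function on $\mathcal R$ which equals $-1$ on the whole left side and $1$ on the whole right side.

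Apply the same argument to $-B$ and to the line $\{y=y_2\}$. We obtain a continuous function $\sigma_2$ on $\mathcal R$, equal to $-1$ on the bottom side and to $1$ on the top side, with $\abs{\sigma_2}=1$ on $\mathcal R_-$. By the Poincar\'e--Miranda theorem, $\sigma_1$ and $\sigma_2$ have a common zero in $\mathcal R$. This is impossible, since $\mathcal R=\mathcal R_+\cup\mathcal R_-$. \qed

\subsection{Example showing sharpness}\label{construction}

We now prove Theorem \ref{plane}b. Let $\delta>\delta_*$, and fix $\tau$ with $\delta_*<\tau<\min\{\delta,3/5\}$. Since $\tau>\delta_*$, we can choose $\nu$ with
\begin{equation}\label{nu}
\frac2{3\tau}-1<\nu<4\tau-2 .
\end{equation}
Then $0<\nu<2/5<\tau$. Put $\gamma=1/\tau-1\in(0,1)$, and fix an odd integer $k\geq3$ such that
\begin{equation}\label{kchoice}
1+\tau+\frac3k\leq(1+\delta)\Big(1-\frac1k\Big).
\end{equation}
We use polar coordinates $(\varrho,\theta)$. Let $R_j=\sqrt j$ and $d_j=R_{j+1}-R_j$. Along each circle $\{\varrho=R_j\}$ we will place a ridge next to a valley, so that their fluxes almost cancel. From now on, constants may depend on the above choices but not on $j$.

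\smallskip

{\bf The background.} For $R_j<\varrho<R_{j+1}$, $j\geq1$, set
$$
T(\varrho)=(\varrho-R_j)^{-\gamma}-(R_{j+1}-\varrho)^{-\gamma}.
$$
Its integral over each of these intervals is zero. If $s$ is the distance from $\varrho$ to the nearest $R_j$, then
\begin{equation}\label{background}
T'\leq-\gamma s^{-1-\gamma},\qquad\abs{T^{(i)}}\leq Cs^{-i-\gamma}\quad(i=0,1,2).
\end{equation}

{\bf The cross-section.} Fix a smooth odd function $F$ on $\R$ such that $F'>0$ on $[0,1)$, $F'<0$ on $(1,3)$, $F=0$ on $[3,\infty)$, and
\begin{equation}\label{flat}
\abs{F''}\leq C\abs{F'}^{1-1/k}.
\end{equation}
For instance, on $(-3,3)$ take $F'(t)=(1-t^2)^k\,g(t)\,e^{-1/(9-t^2)}$, where $g$ is smooth, even and positive on $\R$ and is chosen so that $\int_0^3F'=0$. Note that $F>0$ on $(0,3)$. Fix also a smooth even function $\chi$, with $0\leq\chi\leq1$, $\chi=0$ on $[-3/2,3/2]$ and $\chi(t)=1$ for $\abs t\geq2$.

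\smallskip

{\bf Height and width.} Let $j\geq2$. Near the $j$-th circle we use the coordinates $x=R_j\theta$ and $y=\varrho-R_j$. Let $b=b_j\geq j$ be such that $R_jb^\nu$ is an integer. We will require finitely many times that $b_j$ be large in terms of $j$. Define
$$
h(x)=b+b^{1+\nu}\int_0^x\tanh^k\big(b^{\tau-\nu}\sin(b^\nu x')\big)\,dx',\qquad p=(b^2+h'^2)^{1/2},\qquad\ell=p^{-\tau}.
$$
These functions have period $2\pi b^{-\nu}$, so they are well defined on the circle. We have $b\leq h\leq(1+\pi)b$ and $b\leq p\leq2b^{1+\nu}$. Since $\tau(1+\nu)<1$ and $(1-\tau)(1+\nu)<1$, for large $b$ we get
\begin{equation}\label{sizes}
b^{-1}\leq\ell\leq b^{-\tau},\qquad p=\ell^{-1-\gamma}=o(b/\ell).
\end{equation}

Put $\eta=b^{1/k}$. For $i=1,2$, the $i$-th derivative of $\tanh^k$ is bounded by $C\abs{\tanh^k}^{1-i/k}$. The $i$-th derivative of $b^{\tau-\nu}\sin(b^\nu x)$ is bounded by $b^{i\tau}\leq\ell^{-i}$. Moreover $b^{(1+\nu)i/k}\abs{h'}^{1-i/k}\leq\eta^ip$. This gives the first two of the following bounds, and the other two follow by differentiating $\ell$:
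\begin{equation}\label{derivs}
\abs{h''}\leq C\frac{\eta p}\ell,\qquad\abs{h'''}\leq C\frac{\eta^2p}{\ell^2},\qquad\abs{\ell'}\leq C\eta,\qquad\abs{\ell''}\leq C\frac{\eta^2}\ell .
\end{equation}

{\bf The field.} Let $\Sigma_j=\{\abs y\leq3\ell(x)\}$. For large $b_j$ this strip lies in $\{\abs y<d_j/2\}$, so the strips are disjoint. With $t=y/\ell(x)$, define
$$
B=h(x)F(t)+\chi(t)T(\varrho)\quad\text{on }\Sigma_j,\qquad B=T(\varrho)\quad\text{outside the strips}.
$$
This function is smooth on $\{\varrho>1\}$. We multiply it by a radial cut-off which vanishes for $\varrho\leq11/10$ and equals $1$ for $\varrho\geq6/5$, and extend it by zero. This changes $B$ only in a bounded set.

\subsection{The example satisfies the hypotheses}

Write $M=M_2$. It is enough to consider $\varrho\geq6/5$. Outside the strips, \eqref{background} gives $M\geq\gamma s^{-1-\gamma}$, which tends to infinity because $d_j\to0$. It also gives
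$$
\abs{\nabla^2B}\leq Cs^{-2-\gamma}\leq CM^{1+\tau}.
$$

In $\Sigma_j$, let $\bd$ denote derivatives in $(x,y)$. Then $\abs{\nabla B}\asymp\abs{\bd B}$ and $\abs{\nabla^2B}\leq C(\abs{\bd^2B}+\abs{\bd B})$. We compare everything with
$$
W=p+\frac b\ell\abs{F'(t)}\geq b .
$$

{\bf First we show that $W\leq C\eta M$.} There are three cases.

\point $2\leq\abs t\leq3$. Here $\bd_yB=(h/\ell)F'+T'$, and both terms are non-positive. By \eqref{background} and \eqref{sizes}, $\abs{T'}\geq cp$. So $\abs{\bd_yB}\geq cW$.

\point $\abs t\leq1/2$ or $3/2\leq\abs t\leq2$. Here $\abs{F'}\geq c$, while $\abs{\bd_y(\chi T)}\leq Cp=o(b/\ell)$. So $\abs{\bd_yB}\geq cb/\ell\geq c'W$.

\point $1/2\leq\abs t\leq3/2$. Here $B=hF(t)$ and $\abs F\geq c$. So $\abs B\geq cb$ and $\abs{\bd_yB}\geq(b/\ell)\abs{F'}$. Finally, the identity $h'F=\bd_xB+t\ell'\,\bd_yB$ and \eqref{derivs} give $\abs{h'}\leq C\eta\abs{\bd B}$.

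\smallskip

As $\eta\leq W^{1/k}$, we conclude that
\begin{equation}\label{lowerM}
M\geq cW^{1-1/k}\geq cb_j^{1-1/k}\quad\text{on }\Sigma_j .
\end{equation}
In particular $M\to\infty$ at infinity.

\smallskip

{\bf Next we bound the second derivatives.} By \eqref{derivs} we have $\abs{\bd t}\leq C\eta/\ell$ and $\abs{\bd^2t}\leq C\eta^2/\ell^2$. Hence
$$
\abs{\bd^2(\chi T)}\leq C\frac{\eta^2p}\ell,\qquad\abs{\bd^2(hF)}\leq C\frac{\eta^2}\ell\Big(p+\frac b\ell\abs{F'}+\frac b\ell\abs{F''}\Big).
$$
By \eqref{flat}, together with $W\geq b$ and $\ell\geq b^{-1}$,
$$
\frac b\ell\abs{F''}\leq C\Big(\frac b{\ell W}\Big)^{1/k}W\leq C\eta W .
$$
Since $1/\ell=p^\tau\leq W^\tau$, it follows from \eqref{kchoice} and \eqref{lowerM} that
$$
\abs{\bd^2B}\leq C\eta^3W^{1+\tau}\leq CW^{1+\tau+3/k}\leq CM^{1+\delta}.
$$
Thus both hypotheses hold.

\subsection{End of proof of Theorem \ref{plane}b}\label{lowenergy}

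We take the potential
$$
A=a(\varrho,\theta)\,d\theta,\qquad a(\varrho,\theta)=\int_0^\varrho B(\varrho',\theta)\,\varrho'\,d\varrho' .
$$
It is smooth because $B$ vanishes near the origin. Its field is $B$, and $\abs A=\abs a/\varrho$. Apart from the cut-off near the origin, which changes $a$ by a bounded amount, $B$ is the sum of $T$ and of the terms $(\chi-1)T$ and $hF$ on the strips. We estimate their contributions to $a$.

\point Since $T$ has zero integral on $(R_j,R_{j+1})$, the integral of $\varrho T$ over this interval is $O(d_j^{2-\gamma})=O(d_j)$. Over a part of the interval it is $O(R_j)$.

\point The integral of $\varrho\abs{(\chi-1)T}$ across $\Sigma_j$ is at most $CR_j\ell^{1-\gamma}$. This is at most $d_j$ if $b_j$ is large.

\point Since $F$ is odd, the integral of $\varrho\,hF$ across $\Sigma_j$ equals $h\int yF(y/\ell)\,dy$. This is $O(b\ell^2)=O(b^{1-2\tau})$, so its modulus is at most $d_j$ if $b_j$ is large. Over a part of the cross-section the integral is $O(R_jb\ell)$.

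\smallskip

The sum of the $d_j$ over $R_j\leq\varrho+1$ is $O(\varrho)$. Therefore
\begin{equation}\label{potential}
\abs A\leq C\quad\text{outside the strips},\qquad\abs A\leq C(1+b\ell)\quad\text{on }\Sigma_j .
\end{equation}

It remains to integrate $b^2\ell^2$ over $\Sigma_j$. Where $\abs{\sin(b^\nu x)}\geq b^{\nu-\tau}$ we have $p\geq cb^{1+\nu}$, so $\ell\leq Cb^{-\tau(1+\nu)}$. The other values of $x$ form a fraction $O(b^{\nu-\tau})$ of the circle, and there $\ell\leq b^{-\tau}$. As the strip has width $6\ell$,
$$
\int_{\Sigma_j}b^2\ell^2\leq CR_j\big(b^{2-3\tau(1+\nu)}+b^{2+\nu-4\tau}\big).
$$
By \eqref{nu} both exponents are negative. So the right-hand side is at most $R_jd_j$ if $b_j$ is large, and this is our last requirement on $b_j$. With \eqref{potential} we obtain
$$
\int_{\{R<\varrho<R+1\}}\abs A^2\leq CR\quad\text{for all }R\geq2 .
$$
Fix a non-zero real function $\phi\in C_c^\infty(0,1)$ and let $u_R=\phi(\varrho-R)$. Then
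$$
Q(u_R)=\int\big(\abs{\nabla u_R}^2+\abs A^2u_R^2\big)\leq CR\leq C'\norm{u_R}^2 .
$$
The supports of these functions go to infinity, so $H$ does not have compact resolvent. \qed

\end{document}
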